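# Frequentist coverage of credible sets for sieve priors: a proof without tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Szabo proved that, for sieve priors and under a general polished tail condition, credible balls inflated by a multiple of $\sqrt{\log n}$ are honest confidence sets. Their proof first locates the posterior of the model index by means of tests and entropy bounds. We give a short proof that omits this step. It examines the posterior only inside one deterministic ball around the truth, and it rests on the inequalities of Jensen, Markov and Chebyshev. As a consequence, the testing and entropy assumptions can be deleted from the theorem. The same argument applies to the empirical Bayes posterior. We also show that one constant in the original statement is misprinted, and we prove the theorem with a smaller value than the one used in the original proof.

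## 1. Introduction

Credible sets are the usual Bayesian report of uncertainty, and one would like to know when they are also confidence sets. In regular parametric models this follows from the Bernstein–von Mises theorem. In infinite dimensions it can fail, even for conjugate Gaussian priors [5, 7]. If the regularity of the truth is unknown, there is the further obstacle that no procedure is both honest and adaptive over a full scale of smoothness classes [10, 11].

Positive results therefore exclude some parameters. Szabó, van der Vaart and van Zanten [13] introduced the polished tail condition for this purpose in the white noise model. Belitser [2] weakened it to an excessive bias restriction, which was later extended to general projection structures [3]. Rousseau and Szabo [12] obtained a coverage theorem for abstract likelihoods and sieve priors, which requires no explicit formula for the posterior. A related result, with the dimension fixed in advance, appears in [6]. We know of no other proof of the theorem of [12] in its generality.

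That proof has two parts. The first (Lemma 2 of [12]) shows that the posterior of the model index concentrates on indices which balance bias and complexity. It slices every model into shells, covers the shells, combines local tests, and bounds the marginal likelihoods of all other indices. The second part (Lemma 4 of [12]) shows that, within the remaining models, very small balls have little posterior mass.

In this note we show that the first part is unnecessary. Coverage needs only a lower bound on the credible radius, that is, an upper bound on the posterior mass of a small ball around the centring point. By assumption, this small ball lies with high probability in a deterministic neighbourhood $U$ of the truth. Models with large bias do not meet $U$ at all, and models of large dimension give $U$ negligible prior mass. Tests serve to control the posterior outside $U$, but mass outside $U$ can only enlarge the credible ball.

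The other ingredients are known, and we prove all of them below. Deriving coverage from a posterior small ball bound is the approach of [2, 12]. The principle that sets of very small prior mass have small posterior mass is classical [1, 8, 9], and Castillo [4] used it to bound contraction rates from below. Our comparison of two balls within one model follows Lemma 4 of [12].

### 1.1. Setup and Notations

The observation $\mathbf Y$ has law $P_\theta^{(n)}$ with density $p_\theta^{(n)}$, where $\theta\in\bar\Theta$. The set $\bar\Theta$ carries a semi-metric $d$, which satisfies the triangle inequality and may depend on $n$. We write $P$ and $E$ for probability and expectation under the true parameter $\theta_0$, and put
$$\Lambda(\theta)=p^{(n)}_\theta(\mathbf Y)/p^{(n)}_{\theta_0}(\mathbf Y),\qquad\text{so that}\qquad E\Lambda(\theta)\le1 .$$
The mean and variance of $-\log\Lambda(\theta)$ under $P$ are denoted by $nKL(\theta_0,\theta)$ and $nV(\theta_0,\theta)$.

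Models $\Theta(k)\subset\bar\Theta$ with priors $\pi_{|k}$ are indexed by $k\in\mathcal K\subseteq\{1,2,\dots\}$. All model indices below range over $\mathcal K$. Let $m(k)=\int\Lambda\,d\pi_{|k}$. A prior $\pi_k$ on the index gives the hierarchical posterior
$$\pi(S|\mathbf Y)=\frac{\sum_k\pi_k(k)\int_S\Lambda\,d\pi_{|k}}{\sum_k\pi_k(k)\,m(k)} .$$
Given a centring point $\hat\theta_n$ and $\alpha\in(0,1)$, the credible radius and the inflated credible ball are
$$r_\alpha=\inf\{r>0:\pi(d(\theta,\hat\theta_n)\le r\,|\mathbf Y)\ge1-\alpha\},\qquad \hat C(L,\alpha)=\{\theta:d(\theta,\hat\theta_n)\le Lr_\alpha\}.$$

We write $B_k(\theta,u)=\{\theta'\in\Theta(k):d(\theta',\theta)\le u\}$. The true parameter ranges over a class $\Theta_0$, which may depend on $n$. Constants, including those implicit in $\lesssim$, depend neither on $n$ nor on $\theta_0\in\Theta_0$, and all $o(1)$ terms are uniform over $\Theta_0$. Assumptions need only hold for large $n$, and the sets and suprema that occur are assumed measurable.

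## 2. Main results

Define
$$b(k)=\inf_{\theta\in\Theta(k)}d^2(\theta_0,\theta),\qquad \varepsilon_n^2(k)=b(k)+\frac{k\log n}{n},\qquad k_n=\min\Big\{k:b(k)\le\frac{k\log n}{n}\Big\}.$$
Let $\varepsilon_n=\varepsilon_n(k_n)$ and $\mathcal K_n(M)=\{k:\varepsilon_n(k)\le M\varepsilon_n\}$. With $s=k_n\log n$ we have
$$\log n\le s\le n\varepsilon_n^2\le2s. \tag{1}$$

Every $\theta_0\in\Theta_0$ is assumed to satisfy the *general polished tail condition* of [12]: for fixed integers $k_0,R_0>1$ and a fixed $\tau\in(0,1)$,
$$b(R_0k)\le\tau b(k)\qquad\text{for all }k_0\le k\le k_n. \tag{2}$$
As in [12], we also assume that for some $A_0>1$,
$$\text{for every }k<k_0\text{ there is }k'\in[k_0,A_0k_0]\text{ with }b(k')\le b(k). \tag{3}$$
Throughout, $k_n\le n$ and $R_0\mathcal K\subset\mathcal K$. Both conventions are implicit in [12]; see Remark 1.

Conditions (2) and (3) enter only through the following lemma. It is essentially the second half of Lemma 1 of [12], and a shorter proof is given in Section 4.2.

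**Lemma 1.** *For every $M>0$ there is $c\in(0,1]$ such that $b(k)\le M^2\varepsilon_n^2$ implies $k\ge ck_n$.*

We now list the conditions of [12], keeping their labels. They involve a truncation level $\bar K_n$ and positive constants.

**H.** $e^{-c_2k\log k}\lesssim\pi_k(k)\lesssim e^{-c_1k}$.

**A0.** For each $\varepsilon>0$ there is $M_\varepsilon>0$ with $P(d(\hat\theta_n,\theta_0)\le M_\varepsilon\varepsilon_n)\ge1-\varepsilon$.

**A1.** $\pi_{|k_n}\big(KL(\theta_0,\theta)\le c_3\varepsilon_n^2,\ V(\theta_0,\theta)\le C\varepsilon_n^2\big)\ge C^{-1}e^{-c_4k_n\log n}$.

**A2.** For each $k\le\bar K_n$ there is a set $\Theta_n(k)\subset\Theta(k)$ with the following properties, where $c_6<1$.

- (i) $\pi_{|k}(\Theta_n(k)^c)\le Ce^{-(c_2+c_3+c_4+2)n\varepsilon_n^2}$.
- (ii) Each $\theta\in\Theta_n(k)$ has a test $\varphi_\theta$ such that $E\varphi_\theta$ and $E^{(n)}_{\theta'}(1-\varphi_\theta)$ are at most $e^{-c_5nd^2(\theta_0,\theta)}$, for all $\theta'\in\Theta_n(k)$ with $d(\theta',\theta)\le c_6d(\theta_0,\theta)$.
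- (iii) For $u\ge\max(J_0\varepsilon_n,J_1\sqrt{k(\log n)/n})$, the set $\Theta_n(k)\cap\{u\le d(\theta_0,\theta)\le2u\}$ is covered by at most $e^{c_5nu^2/2}$ balls of radius $c_6u$ centred in it.

**A3.** For each $\gamma>0$ there is $M_0$ such that, for $M_0k_n\le k\le\bar K_n$,
$$\pi_{|k}\big(B_k(\theta_0,J_1\sqrt{k(\log n)/n})\cap\Theta_n(k)\big)\le e^{-(c_2+c_3+c_4+\gamma)n\varepsilon_n^2}.$$

**A4.** For all $M,\varepsilon>0$ there are constants $c_7,\dots,c_{10},\delta_0,B_\varepsilon>0$ and $r\ge2$, and points $\theta^o_{[k]}\in\Theta(k)$ for $k\in\mathcal K_n(M)$, with the following properties. Put
$$D_k=B_k(\theta^o_{[k]},\sqrt{k/n}),\qquad \bar B_k=\Theta_n(k)\cap B_k(\theta_0,(M_\varepsilon+1)\varepsilon_n).$$

- (i) For $k\in\mathcal K_n(M)$ and $\theta\in D_k\cap\Theta_n(k)$, the variable $X_\theta=\log(p^{(n)}_{\theta^o_{[k]}}/p^{(n)}_\theta)$ satisfies $EX_\theta\le c_7k$ and $E|X_\theta-EX_\theta|^r\le c_8k^{r/2}$.
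- (ii) With probability at least $1-\varepsilon$, we have $\Lambda(\theta)\le e^{B_\varepsilon k}\Lambda(\theta^o_{[k]})$ for all $k\in\mathcal K_n(M)$ and all $\theta\in\bar B_k$.
- (iii) For $k\in\mathcal K_n(M)$, $\theta\in\bar B_k$ and $0<\delta\le\delta_0$,
$$\pi_{|k}\big(B_k(\theta,\delta\sqrt{k/n})\cap\Theta_n(k)\big)\le c_{10}\,\delta^{c_9k}\,\pi_{|k}(D_k).$$

The testing condition A2 (ii) and the entropy condition A2 (iii) play no part in our coverage theorems. In those theorems, $J_1$ may be any positive constant for which A3 holds.

### 2.1. Hierarchical Bayes approach

The following is Theorem 1 of [12], with two of its assumptions removed.

**Theorem 1.** *Assume (2), (3), H, A0, A1, A2 (i), A3 and A4, with $\bar K_n=Ak_n\log n$ for a constant*
$$A\ge(c_2+2c_3+c_4+1)/c_1. \tag{4}$$
*Then for all $\varepsilon,\alpha\in(0,1)$ there is $L_{\varepsilon,\alpha}>0$ such that*
$$\liminf_n\ \inf_{\theta_0\in\Theta_0}P^{(n)}_{\theta_0}\Big(\theta_0\in\hat C\big(L_{\varepsilon,\alpha}\sqrt{\log n},\alpha\big)\Big)>1-\varepsilon .$$

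The whole proof is contained in Section 4.

**Remark 1.** The convention $k_n\le n$ holds whenever $\varepsilon_n^2\le\log n$. We use it only to obtain $\pi_k(k_n)\gtrsim e^{-c_2k_n\log n}$, a bound also used in the proof of Lemma 2 of [12]. We use $R_0\mathcal K\subset\mathcal K$ only to obtain $b(k)>k(\log n)/n$ at certain integers $k<k_n$. The proof of Lemma 1 of [12] uses this inequality at all such integers. In A0 we read the supremum over $\Theta_0$ printed in [12] as an infimum, and in A4 (i) we read the moment as an absolute moment.

**Remark 2.** Three descriptions of $A$ occur in [12]. Remark 2 there asks that it be large enough, the proof takes $A=(c_2+2c_3+2c_4+3)/c_1$, and the statement of the theorem has $A=c_2+c_3+c_4+1$. The value used in the proof satisfies (4), so our requirement is weaker. The value in the statement satisfies (4) if $c_1\ge2$. For small $c_1$ it is insufficient, as the next proposition shows.

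**Proposition 1.** *There are a model and a prior satisfying (2), (3), H and all of A0–A4 with $A=c_2+c_3+c_4+1$, for which the coverage of $\hat C(L\sqrt{\log n},\alpha)$ tends to zero along a subsequence, for every $L>0$ and $\alpha\in(0,1)$.*

The example is given in Appendix A.1.

### 2.2. Empirical Bayes approach

Let $\hat k_n$ maximize $m(k)$ over $k\le\bar K_n$, where $\bar K_n\ge k_n$. Define $\hat C_{\hat k_n}(L,\alpha)$ as before, with the posterior replaced by
$$\pi_{|\hat k_n}(S|\mathbf Y)=m(\hat k_n)^{-1}\int_S\Lambda\,d\pi_{|\hat k_n}.$$
Condition H is not imposed here, so $c_2$ is just a constant in the exponents of A2 (i) and A3.

**Theorem 2.** *Assume (2), (3), A0, A1, A2 (i), A3 and A4, with $\bar K_n\le n^H$ and $H\le c_2+1$. Then the conclusion of Theorem 1 holds for $\hat C_{\hat k_n}$.*

The restriction on $H$ is automatic in the range $H<1/2$ suggested in [12]. Theorem 2 of [12] is stated without it, but the union bound in its proof also needs the exponent in A2 (i) to grow with $H$.

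For completeness we recover the bound of [12] on the size of the credible balls. This is the only result that needs tests, and it is not used for coverage.

**Proposition 2.** *Assume A0–A3, and either H and $\bar K_n$ as in Theorem 1, or $\bar K_n$ as in Theorem 2. For each $\varepsilon>0$ there is $K_\varepsilon$ such that the corresponding uninflated credible ball has diameter at most $K_\varepsilon\varepsilon_n$ with probability at least $1-\varepsilon-o(1)$. Conditions (2) and (3) are not required.*

Both results are proved in Appendix A.

## 3. Discussion

The proof separates two properties of the credible ball. The centre is within a multiple of $\sqrt{k_n(\log n)/n}$ of the truth, by A0. The radius is at least a multiple of $\sqrt{k_n/n}$, by a local argument. The inflation factor $\sqrt{\log n}$ is the ratio of these two scales. It cannot be removed in general, by Propositions 2 and 3 of [12].

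Condition A0 is a hypothesis of the theorem, both here and in [12]. For the posterior mean it is usually checked through a contraction theorem, and tests reappear in that verification. For a centring point whose rate is known by other means, the coverage statement involves no tests at all. In particular, it does not matter whether A2 (iii), its variant A2 (iiib) from [12], or neither of them holds.

## 4. Proof of Theorem 1

We show that no set of small diameter near the truth carries much posterior mass. The bound holds for all such sets at once, so it applies to a ball with a random centre.

**Lemma 2.** *Under the assumptions of Theorem 1, fix $\varepsilon,\eta\in(0,1)$ and let*
$$U=\{\theta:d(\theta,\theta_0)\le(M_\varepsilon+1)\varepsilon_n\}.$$
*There is $\delta_*\in(0,1)$ such that, with probability at least $1-2\varepsilon-o(1)$, every $S\subset U$ of diameter at most $\delta_*\sqrt{k_n/n}$ satisfies $\pi(S|\mathbf Y)\le\eta$.*

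*Proof of Theorem 1.* Take $\eta=(1-\alpha)/2$. The events in Lemma 2 and A0 hold together with probability at least $1-3\varepsilon-o(1)$. On their intersection, the ball around $\hat\theta_n$ of radius $\rho=\frac12\delta_*\sqrt{k_n/n}\le\varepsilon_n$ lies in $U$ and has diameter at most $2\rho$. Its posterior mass is therefore less than $1-\alpha$, and so $r_\alpha\ge\rho$. By (1),
$$d(\theta_0,\hat\theta_n)\le M_\varepsilon\sqrt{2k_n(\log n)/n}\le(3M_\varepsilon/\delta_*)\sqrt{\log n}\;r_\alpha .$$
Replacing $\varepsilon$ by $\varepsilon/4$ gives the theorem. ∎

### 4.1. Proof of Lemma 2

We use the standard lower bound for an integrated likelihood (Lemma 8.1 of [8], Lemma 10 of [9]).

**Lemma 3.** *Let $\nu$ be a finite measure on a set $G$. Suppose that $EX_\theta\le a$ and $\operatorname{Var}X_\theta\le v$ for all $\theta\in G$. Then for $t>0$, with probability at least $1-v/t^2$,*
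$$\int_Ge^{-X_\theta}\,d\nu(\theta)\ge\nu(G)\,e^{-a-t}.$$

*Proof.* We may assume $\nu(G)=1$. Let $W=\int(X_\theta-EX_\theta)\,d\nu$. Jensen's inequality gives both $EW^2\le v$ and $\int e^{-X_\theta}d\nu\ge e^{-a-W}$. Finally, $P(W>t)\le v/t^2$ by Chebyshev's inequality. ∎

Write $w_k=\pi_k(k)$ and $Z=\sum_kw_km(k)$. We need only two facts about the posterior and the weights. The first is
$$\pi(S|\mathbf Y)\le\frac1Z\sum_kw_k\int_S\Lambda\,d\pi_{|k},\qquad Z\ge w_km(k)\ \text{ for all }k. \tag{5}$$
The second follows from H and (4), since $w_{k_n}\gtrsim e^{-c_2s}$ and $\sum_{k>\bar K_n}w_k\lesssim e^{-c_1As}$:
$$\sum_{k\le\bar K_n}w_k\lesssim w_{k_n}e^{(c_2+1)s},\qquad \sum_{k>\bar K_n}w_k\lesssim w_{k_n}e^{-(2c_3+c_4+1)s}. \tag{6}$$

Let $M_1=M_\varepsilon+1$, take $M_0$ from A3 with $\gamma=2$, and set
$$\kappa=\max(M_0,\,2M_1^2/J_1^2),\qquad I=\{k\le\min(\kappa k_n,\bar K_n):\ b(k)\le M_1^2\varepsilon_n^2\}.$$
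By Lemma 1, $I\subset[ck_n,\kappa k_n]$. Moreover $I\subset\mathcal K_n(M)$ with $M^2=M_1^2+\kappa$, and we apply A4 with this $M$.

**Step 1. Discarding sets of small prior mass.** Put $N_k=U\setminus\Theta_n(k)$ for $k\in I$, and $N_k=U$ for $k\notin I$. Then
$$\pi_{|k}(N_k)\lesssim e^{-(c_2+c_3+c_4+2)n\varepsilon_n^2}\qquad\text{for all }k\le\bar K_n. \tag{7}$$
There are three cases.

- If $k\in I$, this follows from A2 (i).
- If $k\notin I$ and $k\le\kappa k_n$, then $b(k)>M_1^2\varepsilon_n^2$, so $\Theta(k)$ does not meet $U$.
- If $k>\kappa k_n$, then $M_1\varepsilon_n\le J_1\sqrt{k(\log n)/n}$ by (1), so A3 and A2 (i) apply.

Define the remainder
$$R=\sum_kw_k\int_{N_k}\Lambda\,d\pi_{|k}+\sum_{k\in I}w_k\Lambda(\theta^o_{[k]})\,\pi_{|k}(\Theta_n(k)^c).$$
(The second sum is needed because A4 (i) concerns $D_k\cap\Theta_n(k)$, whereas A4 (iii) involves all of $D_k$.) Since $E\Lambda(\theta)\le1$, the bounds (7), A2 (i), (6) and (1) give
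$$ER\lesssim w_{k_n}\Big(e^{(c_2+1)s-(c_2+c_3+c_4+2)n\varepsilon_n^2}+e^{-(2c_3+c_4+1)s}\Big)\lesssim w_{k_n}e^{-c_3n\varepsilon_n^2-(c_4+1)s}. \tag{8}$$
Apply Lemma 3 to $X_\theta=-\log\Lambda(\theta)$ on the set in A1, with $t=s/2$. Outside an event of probability $8C/s$,
$$Z\ge w_{k_n}m(k_n)\ge C^{-1}w_{k_n}e^{-c_3n\varepsilon_n^2-(c_4+1/2)s}. \tag{9}$$
The right side of (8) is $O(e^{-s/2})$ times the right side of (9), and $s\ge\log n$. By Markov's inequality, with probability $1-o(1)$,
$$Z>0\qquad\text{and}\qquad R\le\eta Z/2. \tag{10}$$

**Step 2. The remaining models.** For $k\in I$, apply Lemma 3 to the variables $X_\theta$ of A4 (i) on $D_k\cap\Theta_n(k)$, with $a=c_7k$, $v=c_8^{2/r}k$ and $t=Tk$. Outside an event of probability $c_8^{2/r}/(T^2k)$,
$$\Lambda(\theta^o_{[k]})\,\pi_{|k}(D_k\cap\Theta_n(k))\le e^{(c_7+T)k}m(k). \tag{11}$$
Since $\sum_{k\in I}1/k\le\kappa/c$, we can fix $T$ so large that (11) holds for all $k\in I$ with probability at least $1-\varepsilon$.

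From now on we work on the event where (10), (11) and the inequalities of A4 (ii) hold. It has probability at least $1-2\varepsilon-o(1)$. On it, for $k\in I$,
$$w_k\Lambda(\theta^o_{[k]})\,\pi_{|k}(D_k)\le e^{(c_7+T)k}Z+R\le2e^{(c_7+T)k}Z. \tag{12}$$

Let $0<\delta\le\min(\delta_0,1/2)$, and let $S\subset U$ have diameter at most $\delta\sqrt{ck_n/n}$. For $k\in I$, the set $S\cap\Theta_n(k)$ lies in $\bar B_k$. If it is nonempty, it also lies in $B_k(\theta,\delta\sqrt{k/n})$ for any of its points $\theta$. Hence A4 (ii), A4 (iii) and (12) give
$$w_k\int_{S\cap\Theta_n(k)}\Lambda\,d\pi_{|k}\le c_{10}\,e^{B_\varepsilon k}\delta^{c_9k}\,w_k\Lambda(\theta^o_{[k]})\,\pi_{|k}(D_k)\le2c_{10}\,q^kZ,$$
where $q=e^{B_\varepsilon+c_7+T}\delta^{c_9}$. All other contributions to the sum in (5) are counted in $R$. Therefore
$$\pi(S|\mathbf Y)\le\frac RZ+2c_{10}\sum_{k\ge1}q^k\le\eta$$
once the constant $\delta$ is small enough. This proves Lemma 2 with $\delta_*=\delta\sqrt c$. ∎

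### 4.2. Proof of Lemma 1

By (3), there is $k'$ with $k_0\le k'\le A_0k_0k$ and $b(k')\le b(k)$; if $k\ge k_0$, take $k'=k$. It suffices to bound $k'/k_n$ from below, so assume $k'<k_n$. Choose $j\ge0$ with $R_0^jk'<k_n\le R_0^{j+1}k'$. The minimality of $k_n$, followed by (2) and (1), gives
$$\frac{s}{R_0n}\le\frac{R_0^jk'\log n}{n}<b(R_0^jk')\le\tau^jb(k')\le2M^2\tau^j\,\frac sn .$$
Thus $\tau^{-j}<2M^2R_0$. So $j$ is bounded by a constant $j_0$, and $k'\ge R_0^{-j_0-1}k_n$. ∎

## Appendix A. Proofs of the remaining results

### A.1. Proof of Proposition 1

Observe $Y_i=\theta_i+n^{-1/2}\xi_i$, $i\ge1$, with independent standard normal $\xi_i$. Let $d$ be the $\ell_2$-distance, $\mathcal K=\mathbb N$, $\Theta(k)=\mathbb R^k$ and $\Theta_0=\{0\}$. Then $b\equiv0$, $k_n=1$, $n\varepsilon_n^2=\log n$, and
$$\log\Lambda(\theta)=\sqrt n\langle\xi,\theta\rangle-n\|\theta\|^2/2 .$$

For $j\ge1$, put $n_j=2^{2^j}$ and $h_j=\lceil8\log n_j\rceil$. Let $\nu_j$ be uniform on the ball $G_j\subset\mathbb R^{h_j}$ with centre $n_j^{-1/2}e_1$ and radius $1/n_j$. On $G_j$ we have $\frac12n_j^{-1/2}\le\|\theta\|\le2n_j^{-1/2}$. Take $\pi_k(k)\propto e^{-k/32}$ and $\pi_{|k}=N(0,I_k)$, except that
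$$\pi_{|h_j}=\tfrac12N(0,I_{h_j})+\tfrac12\nu_j .$$
The centring point is $\hat\theta_n=n^{-1/2}e_1$.

*The assumptions hold.* Conditions (2), (3), H, A0 and A1 are immediate, with $c_2=c_3=c_4=1$. Thus $A=4$ and $\bar K_n=4\log n$.

For A2, take $\Theta_n(k)=\mathbb R^k$ and $\varphi_\theta=\mathbf 1\{\langle\mathbf Y,\theta\rangle>\|\theta\|^2/2\}$, with $c_5=1/32$ and $c_6=1/4$. The covering numbers are at most $17^k$, which suffices for large $J_1$.

For A3, note that $h_j\le4\log n$ forces $n_j\le\sqrt n$. For large $n$, the set $G_j$ then misses the ball in A3. The Gaussian mass of that ball is at most $(4J_1n^{-1/2}\log n)^k\le n^{-k/4}$, so $M_0=4(3+\gamma)$ works.

For A4, only $k\le M^2$ occurs, and we take $\theta^o_{[k]}=0$. Part (i) holds with $r=2$. Part (ii) follows from $\log\Lambda(\theta)\le\frac12\sum_{l\le k}\xi_l^2$. Part (iii) holds with $c_9=1$, because the finitely many prior densities involved are bounded above and locally bounded away from zero.

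*Coverage fails.* Let $n=n_j$, and consider the contributions to $\sum_k\pi_k(k)m(k)$.

- By Lemma 3 with $a=2$ and $v=4$, the component $\nu_j$ contributes at least $n^{-1/4}e^{-O_P(1)}$.
- The components $\nu_i$ with $i>j$ have total prior weight $O(n^{-1/2})$, so they contribute $O_P(n^{-1/2})$.
- On $G_i$ with $i<j$ we have $\log\Lambda(\theta)\le\sum_{l\le h_j}\xi_l^2-n\|\theta\|^2/4\le O_P(\log n)-\sqrt n/16$. These components contribute $O_P(n^{-1/2})$.
- The Gaussian integrals $g_k=\int\Lambda\,dN(0,I_k)$ satisfy $g_k\le\prod_{l\le k}n^{-1/2}e^{\xi_l^2/2}$. Hence $E\sqrt{g_k}\le(\sqrt2\,n^{-1/4})^k$, and $\sum_kg_k\le(\sum_k\sqrt{g_k})^2=O_P(n^{-1/2})$.

It follows that $\pi(G_j|\mathbf Y)\to1$ in probability. So $r_\alpha\le1/n$ with probability tending to one, whereas $d(\hat\theta_n,\theta_0)=n^{-1/2}$. ∎

### A.2. Proof of Theorem 2

Take $w_k=\mathbf 1\{k\le\bar K_n\}$ and $Z=m(\hat k_n)=\max_kw_km(k)$. Then (5) holds for the empirical Bayes posterior. So does (6), because $w_{k_n}=1$, the first sum is at most $n^H\le e^{(c_2+1)s}$, and the second sum vanishes. Section 4 uses no other property of the posterior or of the weights, and therefore applies unchanged. ∎

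### A.3. Proof of Proposition 2

This is the usual testing argument of [8, 9]. We treat both posteriors through (5) and (6). Take $M_0$ from A3 with $\gamma=2$. Choose $K\ge\max(J_0,J_1\sqrt{M_0})$ with $c_5K^2\ge2(c_2+c_3+c_4+2)$, and put
$$F=\{\theta:d(\theta,\theta_0)>K\varepsilon_n\},\qquad u_k=\max\big(K\varepsilon_n,\,J_1\sqrt{k(\log n)/n}\big).$$

For every $k\le\bar K_n$ and $j\ge0$, take the cover in A2 (iii) with $u=2^ju_k$. Let $\varphi$ be the supremum of the tests attached to all the centres. Since $\bar K_n\lesssim e^{(c_2+1)s}$ in both settings,
$$E\varphi\le\bar K_n\sum_{j\ge0}e^{-c_54^jK^2s/2}=o(1).$$
Also $E^{(n)}_\theta(1-\varphi)\le e^{-c_5K^2s}$ for $\theta\in\Theta_n(k)$ with $d(\theta,\theta_0)\ge u_k$.

If $F$ contains a point at distance less than $u_k$ from $\theta_0$, then $u_k>K\varepsilon_n$, which forces $k\ge M_0k_n$. In that case A3 bounds the prior mass of all such points in $\Theta_n(k)$. Together with A2 (i), this gives for all $k\le\bar K_n$
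$$E\Big[(1-\varphi)\int_F\Lambda\,d\pi_{|k}\Big]\lesssim e^{-(c_2+c_3+c_4+2)n\varepsilon_n^2}.$$

Consequently $R'=(1-\varphi)\sum_kw_k\int_F\Lambda\,d\pi_{|k}$ obeys the bound (8). By (5) and (9), the posterior mass of $F$ is at most $\varphi+R'/Z$, which tends to zero in probability. With A0, this gives $r_\alpha\le(K+M_\varepsilon)\varepsilon_n$ with probability at least $1-\varepsilon-o(1)$. Take $K_\varepsilon=2(K+M_\varepsilon)$. ∎
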